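# A short elementary proof of Kurlberg's theorem on Cohn's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg proved that a normalized function on $\mathbb F_p^\times$ whose values are roots of unity, and whose nontrivial autocorrelations all equal $-1$, is a multiplicative character. We give a short proof using power sums in characteristic $p$. It treats roots of unity of all orders at once, including orders divisible by $p$. It uses no Gauss sums, Galois action, ideal factorization or ramification theory.

## 1. Introduction

Let $p$ be a prime and let $\chi$ be a nontrivial multiplicative character of $\mathbb F_p$, with $\chi(0)=0$. For $h\ne0$, the substitution $u=x/(x+h)$ gives
$$\sum_{x\in\mathbb F_p}\chi(x)\overline{\chi(x+h)}=\sum_{u\ne1}\chi(u)=-1 .$$
H. Cohn asked whether this property characterizes the nontrivial characters of a finite field among functions with $f(0)=0$, $f(1)=1$ and $|f(x)|=1$ for $x\neq0$ [8, p. 202]. Kurlberg proved the following.

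**Theorem** (Kurlberg [6]). *Let $p$ be a prime. Let $f:\mathbb F_p\to\mathbb C$ satisfy $f(0)=0$ and $f(1)=1$, and suppose that $f(x)$ is a root of unity for every $x\ne0$. If*
$$\sum_{x\in\mathbb F_p}f(x)\overline{f(x+h)}=-1\qquad\text{for all }h\neq0,$$
*then $f$ is a nontrivial multiplicative character.*

### Previous work

Biró [2] had earlier solved the analogous problem for functions with values in a field of characteristic $p$. By reduction modulo a prime above $p$, his result gives the Theorem when the nonzero values of $f$ have order prime to $p$ (see [6, §1]). This reduction sends every root of unity of $p$-power order to $1$, so it does not give the full Theorem.

The only previous proof of the full Theorem that I know is Kurlberg's. It factors the ideal generated by the Gauss sum $G=\sum_x f(x)e^{2\pi ix/p}$. Total ramification and Kronecker's theorem then show that $\sigma(G)/G$ is a root of unity for a suitable automorphism $\sigma$. From this Kurlberg settles the case of order prime to $p$. He reduces the general case to that one through three further lemmas, which include a second ramification argument and a comparison of $G$ with a classical Gauss sum.

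Bober and Goldmakher [3] weakened the autocorrelation hypothesis when the order is prime to $p$, using Kurlberg's theorem as an input. Hiary and Saraeb [5] treat general moduli under a stronger Fourier hypothesis. Cohn's question has a negative answer in general, by Choi and Siu [4] for non-prime fields and by Benoist [1] for every prime $p\ge11$. In particular, the assumption that the values are roots of unity cannot be dropped.

### What is new

The contribution of this note is a simpler proof of the full Theorem.

Each autocorrelation equation is a vanishing sum of only $p-1$ roots of unity. In so short a sum, the $p$-power parts $\zeta^e$ of the terms can be replaced by an arbitrary function of $e \bmod p$. We replace them by polynomials in $e$, and these survive reduction modulo $p$. The result is a single identity, (3) below. It shows both that the prime-to-$p$ part of $f$ is a character and that the $p$-power part is trivial.

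The proof does not quote Biró's theorem or any result of [6]. Beyond basic algebra, it needs only the fact that the $N$-th cyclotomic field has degree $\varphi(N)$.

Some ingredients are borrowed. The lemma in Step 1 is a standard fact about vanishing sums of roots of unity (compare Mann [7]). Working in characteristic $p$ is Biró's idea. At $T=0$, Steps 2 and 3 amount to a proof of his theorem, and I claim no novelty for that specialization. The use of an indeterminate slope $T$ is in the spirit of Rédei's work on directions [9]. Isolating one point by a product of linear factors, as in Step 4, is a familiar device of the polynomial method.

## 2. The proof

### Setup

From now on $x$ and $y$ range over $\mathbb F_p^\times$, and $0^0=1$. Since $\overline{f(y)}=1/f(y)$, the hypothesis says that
$$1+\sum_{x-y=h}\frac{f(x)}{f(y)}=0\qquad(h\ne0).\tag{1}$$
Adding the autocorrelations over all $h$, including $h=0$, gives $\left|\sum_x f(x)\right|^2=(p-1)-(p-1)=0$. Hence
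$$\sum_x f(x)=0.\tag{2}$$
Each of (1) and (2) has exactly $p-1$ terms.

Choose $n$ prime to $p$ and $q\in\{p,p^2,p^3,\dots\}$ such that $f(x)^{nq}=1$ for all $x$, with $q$ as small as possible. Let $\mu_n$ be the group of complex $n$-th roots of unity, and let $\zeta=e^{2\pi i/q}$. Write
$$f(x)=w(x)\,\zeta^{a(x)},\qquad w(x)\in\mu_n,\quad a(x)\in\mathbb Z,\quad w(1)=1,\quad a(1)=0 .$$

It suffices to prove that **$w$ is multiplicative** and that **$a$ is constant modulo $p$**. Indeed, $p$ then divides every $a(x)$, so $f(x)^{nq/p}=1$, and minimality forces $q=p$. Thus $f=w$ is a character, and it is nontrivial by (2).

Let $F$ be the quotient of $\mathbb Z[\mu_n]$ by a maximal ideal containing $p$. It is a field containing $\mathbb F_p$. The product $\prod_{\omega\in\mu_n\setminus\{1\}}(1-\omega)=n$ is nonzero in $F$, so the homomorphism $\mu_n\to F^\times$ is injective. We use it to regard $\mu_n$ as a subgroup of $F^\times$ as well. Let $T$ be an indeterminate.

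### Step 1. Short vanishing sums

**Lemma.** *Suppose that $\sum_{i=1}^{N}c_i\zeta^{e_i}=0$ in $\mathbb C$, where $N<p$, $c_i\in\mu_n$ and $e_i\in\mathbb Z$. Then for every function $g:\mathbb F_p\to F[T]$,*
$$\sum_{i=1}^N c_i\,g(e_i\bmod p)=0\quad\text{in }F[T].$$

*Proof.* As $p\mid q$, we may assume $0\le e_i<q$. The degree of $\zeta$ over $\mathbb Q(\mu_n)$ is $\varphi(nq)/\varphi(n)=\varphi(q)$, so its minimal polynomial over that field is $\sum_{j=0}^{p-1}X^{jq/p}$. Therefore
$$\sum_i c_iX^{e_i}=H(X)\sum_{j=0}^{p-1}X^{jq/p}$$
for some polynomial $H$ with $\deg H<q/p$. The right side has exactly $p$ times as many nonzero terms as $H$, while the left side has fewer than $p$. Hence $H=0$.

So for each $e$, the $c_i$ with $e_i=e$ sum to zero in $\mathbb Z[\mu_n]$, and hence in $F$. Multiply by $g(e\bmod p)$ and sum over $e$. ∎

From now on we regard $w$ as taking values in $F^\times$, and $a$ as taking values in $\mathbb F_p$.

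### Step 2. Power sums

Define elements of $F[T]$ by
$$z_x=x+a(x)T,\qquad A_i=\sum_x w(x)\,z_x^{\,i},\qquad B_j=\sum_x w(x)^{-1}z_x^{\,j}\qquad(i,j\ge0).$$
Let $0\le k\le p-1$. For $h\neq0$, the Lemma applied to (1) with $g(e)=(h+eT)^k$ gives
$$h^k+\sum_{x-y=h}\frac{w(x)}{w(y)}\,(z_x-z_y)^k=0 .$$
This also holds for $h=0$, when the left side is $p\cdot0^k=0$. Sum over $h\in\mathbb F_p$ and expand by the binomial theorem:
$$\sum_{i+j=k}(-1)^j\binom kj A_iB_j=-\sum_{h\in\mathbb F_p}h^k=\begin{cases}0,&0\le k<p-1,\\ 1,&k=p-1.\end{cases}\tag{3}$$

Let $r$ and $s$ be the least indices with $A_r\ne0$ and $B_s\ne0$. The case $k=p-1$ of (3) shows that they exist and that $r+s\le p-1$. For $k=r+s$, the left side of (3) is the single term $\pm\binom{r+s}{s}A_rB_s$. This is nonzero because $r+s<p$, so by (3) it equals $1$. Since the units of $F[T]$ are the nonzero constants, we conclude that
$$r+s=p-1,\qquad\text{and $A_r$ and $B_s$ are constant polynomials.}\tag{4}$$

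### Step 3. The function $w$ is multiplicative

The polynomial
$$U(X)=\sum_x w(x)\bigl(1-(X-x)^{p-1}\bigr)\in F[X]$$
satisfies $U(0)=0$ and $U(x)=w(x)$ for $x\in\mathbb F_p^\times$. For $i<r$, setting $T=0$ in $A_i=0$ gives $\sum_x w(x)x^i=0$. Expanding $(X-x)^{p-1}$ therefore shows that $\deg U\le p-1-r=s$. In the same way, the polynomial $V$ formed with $w^{-1}$ in place of $w$ has degree at most $r$.

Thus $UV$ has degree at most $p-1$ and agrees with $X^{p-1}$ at all $p$ points of $\mathbb F_p$. Hence $UV=X^{p-1}$. As $U(1)=1$, it follows that $U$ is a power of $X$. So $w$ is multiplicative as a map to $F^\times$. Since $\mu_n$ embeds in $F^\times$, it is also multiplicative as a map to $\mu_n\subset\mathbb C^\times$.

### Step 4. The function $a$ is constant modulo $p$

By (4), one of $r$ and $s$ is at least $(p-1)/2$. Say $r\ge(p-1)/2$; otherwise use $w^{-1},B,s$ in place of $w,A,r$ below.

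If $i+j\le r$ and $i<r$, then the coefficient of $T^j$ in $A_{i+j}$ is zero. Indeed, either $i+j<r$ and $A_{i+j}=0$, or $i+j=r$, in which case $j\ge1$ and $A_r$ is constant. This coefficient is
$$\binom{i+j}{j}\sum_x w(x)\,x^i a(x)^j,$$
and the binomial coefficient is nonzero in $F$. By linearity,
$$\sum_x w(x)\,Q\bigl(x,a(x)\bigr)=0\quad\text{for all }Q\in F[X,Y]\text{ with }\deg Q\le r\text{ and }\deg_XQ<r.\tag{5}$$

Suppose that $a:\mathbb F_p^\times\to\mathbb F_p$ takes $m\ge2$ values. Let $S$ be a smallest nonempty fibre of $a$, and put $\ell=|S|$, so that $\ell m\le p-1$. The Lemma applied to (2), with $g$ the indicator function of the value of $a$ on $S$, gives $\sum_{x\in S}w(x)=0$. Hence $\ell\ge2$.

Fix $x_0\in S$ and put
$$Q(X,Y)=\prod_{u\in S\setminus\{x_0\}}(X-u)\ \prod_{v\in a(\mathbb F_p^\times)\setminus\{a(x_0)\}}(Y-v).$$
Since $(\ell-2)(m-2)\ge0$, we have
$$\deg_XQ<\deg Q=\ell+m-2\le\frac{\ell m}{2}\le\frac{p-1}{2}\le r,$$
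so (5) applies to $Q$. But $Q(x,a(x))$ is nonzero for $x=x_0$ and zero for every other $x$. The sum in (5) then has exactly one nonzero term, which is a contradiction.

Hence $a$ is constant modulo $p$, and the Theorem is proved. ∎
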